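\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{indentfirst}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\gbinom}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\one}{\mathbf 1}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}

\begin{document}

\title{A Short Proof of the $d$-Degree Erd\H{o}s--Ko--Rado Theorem for Cross-Intersecting Families of Subspaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $V$ be a vector space of dimension $n$ over $\mathbb F_q$, and let $1\le d<k\le n/2$. Jia, Xiang and Xiao recently showed that the minimum $d$-degrees of two cross-intersecting families $\cF,\cG$ of $k$-subspaces of $V$ have product at most $\gbinom{n-d-1}{k-d-1}^2$. We give a short, self-contained proof of the stronger inequality
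\[
\delta_d(\cF)^2\,|\cG|\le \gbinom{n-d-1}{k-d-1}^2|\cF|.
\]
Their theorem follows by exchanging the two families and multiplying. The proof consists of bounding the norm of a single operator.

\medskip\noindent
\textbf{Keywords}: Erd\H{o}s--Ko--Rado theorem, cross-intersecting families, minimum degree, $q$-Kneser graph, operator norm.

\smallskip\noindent
\textsl{MSC:} 05D05
\end{abstract}

\section{Introduction}

A family of sets is \emph{intersecting} if no two of its members are disjoint. Erd\H{o}s, Ko and Rado~\cite{EKR} proved that for $n\ge 2k$, no intersecting family of $k$-subsets of an $n$-set is larger than the family of all $k$-subsets through one point. Huang and Zhao~\cite{HuangZhao} found a counterpart for the minimum degree $\delta_1$, the least number of members through a point. It applies to pairs of families as well.

\begin{theorem}[\cite{HuangZhao}]
Let $\cF,\cG$ be families of $k$-subsets of an $n$-set, where $n\ge 2k+1$. If every member of $\cF$ meets every member of $\cG$, then $\delta_1(\cF)\delta_1(\cG)\le\binom{n-2}{k-2}^2$.
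\end{theorem}

For a single intersecting family, degrees of $d$-subsets were later treated by Kupavskii~\cite{Kupavskii} and by Huang and Zhang~\cite{HuangZhang}.

This paper concerns vector spaces, where the Erd\H{o}s--Ko--Rado theorem goes back to Hsieh~\cite{Hsieh} and to Frankl and Wilson~\cite{FW}. Throughout, $V$ is a vector space of dimension $n$ over $\mathbb F_q$. The set of its $k$-dimensional subspaces, or \emph{$k$-spaces}, is written $\gbinom Vk$ and has size
\[
\gbinom nk=\prod_{i=0}^{k-1}\frac{q^{n-i}-1}{q^{k-i}-1}.
\]
Two subspaces are \emph{disjoint} if their intersection is $\{0\}$. Families $\cF,\cG\subseteq\gbinom Vk$ are \emph{cross-intersecting} if no member of $\cF$ is disjoint from a member of $\cG$, and $\cF$ is \emph{intersecting} if this holds with $\cG=\cF$. The \emph{star} of a $1$-space $L$ consists of all $k$-spaces containing $L$. The \emph{minimum $d$-degree} of $\cF$ is
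\[
\delta_d(\cF)=\min_{S\in\gbinom Vd}|\{F\in\cF:S\le F\}|.
\]
For a star it equals $\gbinom{n-d-1}{k-d-1}$. Frankl and Tokushige~\cite{FT} for $d=1$, and Shan and Zhou~\cite{SZ} for $d\ge2$, showed that no intersecting family does better.

\begin{theorem}[\cite{FT,SZ}]
If $1\le d<k$ and $n\ge 2k+1$, then every intersecting family $\cF\subseteq\gbinom Vk$ has $\delta_d(\cF)\le\gbinom{n-d-1}{k-d-1}$.
\end{theorem}

Answering a question from~\cite{SZ}, Jia, Xiang and Xiao~\cite{JXX} extended this to two families in the full range $n\ge 2k$. Theirs is the only earlier proof of the following theorem that we know of.

\begin{theorem}[\cite{JXX}]\label{thm:JXX}
If $1\le d<k$ and $n\ge 2k$, then all cross-intersecting families $\cF,\cG\subseteq\gbinom Vk$ satisfy
\[
\delta_d(\cF)\,\delta_d(\cG)\le\gbinom{n-d-1}{k-d-1}^2.
\]
\end{theorem}

We derive Theorem~\ref{thm:JXX} from an inequality that involves the degrees of only one of the two families.

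\begin{theorem}\label{thm:main}
Under the hypotheses of Theorem~\ref{thm:JXX},
\[
\delta_d(\cF)^2\,|\cG|\le\gbinom{n-d-1}{k-d-1}^2|\cF|.
\]
\end{theorem}

\begin{remark}
Both bounds are attained when $\cF=\cG$ is a star. Combined with the known description of the largest intersecting families, our proof also shows that Theorem~\ref{thm:JXX} has no other case of equality; see Remark~\ref{rem:equality}.
\end{remark}

\noindent\textbf{Proof Overview and Paper Organization.}
The proof in~\cite{JXX}, following \cite{HuangZhang,SZ}, sums a product of two degrees over all pairs of disjoint $d$-spaces. It needs the eigenvalues of the resulting bilinear form, a stability version of the cross-Hoffman bound, several comparisons of Gaussian coefficients, and the factorization of a quadratic. We use none of these. Instead, we average the degrees of $\cF$ over the $d$-spaces disjoint from a \emph{member} of $\cG$. This leads to an operator $M$ that sends the characteristic vector $\chi_{\cF}$ to a vector that is large on all of $\cG$. The norm of $M$ is easy to find: the stars are eigenvectors, and on their orthogonal complement a crude estimate suffices.

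Some ingredients are borrowed. Correcting a matrix by a multiple of the Kneser adjacency matrix is the idea behind the Hoffman--Lov\'asz bound~\cite{Lovasz}, and it is also used in~\cite{JXX}. An average of point degrees over the subspaces disjoint from a member appears in the work of Cao, Lu, Yan and Zhang~\cite{CLYZ} on Ore-type conditions. Lemma~\ref{lem:kneser} is a weak consequence of the known spectrum of the $q$-Kneser graph~\cite{FW,GM}; we prove it directly, using an inclusion--exclusion identity from~\cite{FW}. Beyond linear algebra and elementary counting, Theorems~\ref{thm:JXX} and~\ref{thm:main} thus rest only on the $q$-binomial theorem.

Section~\ref{sec:prelim} introduces two averaging operators and proves Lemma~\ref{lem:kneser}. Section~\ref{sec:proof} bounds $\|M\chi_{\cF}\|$ from both sides and deduces the theorems.

\section{Preliminaries}\label{sec:prelim}

From now on $1\le d<k$ and $n\ge 2k$. Put $m=n-k\ge k$ and
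\[
p=\frac{\gbinom{n-d-1}{k-d-1}}{\gbinom{n-d}{k-d}}=\frac{q^{k-d}-1}{q^{n-d}-1}.
\]
Among the $k$-spaces through a $d$-space $S$, a proportion $p$ contains any given $1$-space $L\not\le S$. Since $q^{k-d}-1\ge q^{k-d-1}$, we have
\begin{equation}\label{eq:p}
q^{-m-1}<p<1.
\end{equation}

We work with real functions on $\gbinom Vk$, with the standard inner product and Euclidean norm. Define operators $A$ and $D$ as follows, all random choices being uniform.
\begin{itemize}
\item $(Av)(G)$ is the mean of $v(H)$, where $H$ is a random $k$-space disjoint from $G$.
\item $(Dv)(H)$ is the mean of $v(F)$, where we first choose a random $d$-space $S\le H$ and then a random $k$-space $F\ge S$.
\end{itemize}
Both matrices have nonnegative entries and row sums $1$, and both are symmetric. Indeed, $A$ is the normalized adjacency matrix of the $q$-Kneser graph, and the usual down-up walk $D$ is a positive multiple of $W^{\top}W$, where $W$ is the inclusion matrix of $d$-spaces against $k$-spaces. In particular, the eigenvalues of $D$ lie in $[0,1]$, so
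\begin{equation}\label{eq:D}
\|Dv-(1-p)v\|\le\|v\|\qquad\text{for all }v.
\end{equation}

For $T\le V$, let $s_T$ be the characteristic vector of the family of $k$-spaces containing $T$, and set
\[
E=\operatorname{span}\{s_L:\dim L=1\}.
\]
The all-ones vector $\one=s_{\{0\}}$ lies in $E$, because $\sum_L s_L$ is a positive constant. The stabilizer of $L$ in $\mathrm{GL}(V)$ is transitive on the star of $L$ and on its complement. Hence
\begin{equation}\label{eq:sym}
\text{every operator commuting with $\mathrm{GL}(V)$ maps $s_L$ into $\operatorname{span}\{s_L,\one\}$.}
\end{equation}
Thus $A$ and $D$ preserve $E$. Being symmetric, they also preserve $E^\perp$.

Finally, write $\mu(R)=(-1)^rq^{\binom r2}$ for a subspace $R$ of dimension $r$. The $q$-binomial theorem states that $\sum_{r=0}^t(-1)^rq^{\binom r2}\gbinom tr z^r=\prod_{i=0}^{t-1}(1-q^iz)$. At $z=1$ it gives, for every $X\le V$,
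\begin{equation}\label{eq:mobius}
\sum_{R\le X}\mu(R)=
\begin{cases}
1,&X=\{0\},\\
0,&\text{otherwise.}
\end{cases}
\end{equation}

\begin{lemma}\label{lem:kneser}
For every $v\in E^\perp$ we have $\|Av\|\le q^{-m-1}\|v\|$.
\end{lemma}

\begin{proof}
Let $T$ be a $j$-space with $j\le k$. Then $(As_T)(G)$ is the probability that a random $k$-space $H$ disjoint from $G$ contains $T$. This is $0$ unless $T$ is disjoint from $G$. In that case, a basis of $T$ is one of the $\prod_{i=0}^{j-1}(q^n-q^{k+i})$ ordered $j$-tuples of vectors that are linearly independent modulo $G$. The stabilizer of $G$ is transitive on these tuples, and each $H$ contains $\prod_{i=0}^{j-1}(q^k-q^i)$ of them. So the probability is
\[
c_j=\prod_{i=0}^{j-1}\frac{q^k-q^i}{q^n-q^{k+i}}\le q^{-mj},
\]
where we used $q^m(q^k-q^i)=q^n-q^{m+i}\le q^n-q^{k+i}$. By \eqref{eq:mobius} with $X=T\cap G$, the two cases combine to
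\begin{equation}\label{eq:As}
As_T=c_j\sum_{R\le T}\mu(R)\,s_R.
\end{equation}

Since $A$ is symmetric and preserves $E^\perp$, it suffices to treat an eigenvector $0\ne v\in E^\perp$, say $Av=\theta v$. Choose $T$ of least dimension $j$ with $\langle v,s_T\rangle\ne0$. Such a $T$ exists with $j\le k$, because the vectors $s_T$ with $\dim T=k$ form the standard basis. Moreover $j\ge2$, because $v\perp E$. By \eqref{eq:As} and the minimality of $j$,
\[
\theta\langle v,s_T\rangle=\langle v,As_T\rangle=c_j\,\mu(T)\langle v,s_T\rangle .
\]
Hence $|\theta|=c_jq^{\binom j2}\le\prod_{i=0}^{j-1}q^{i-m}$. The first factor is $q^{-m}$. Each of the other $j-1\ge1$ factors is at most $q^{-1}$, since $i<k\le m$.
\end{proof}

\section{Proof of Theorems~\ref{thm:JXX} and~\ref{thm:main}}\label{sec:proof}

Let $\cF,\cG\subseteq\gbinom Vk$ be cross-intersecting. Put
\[
M=A\bigl(D-(1-p)I\bigr),\qquad x=\frac{\delta_d(\cF)}{\gbinom{n-d}{k-d}}.
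\]

\subsection{A combinatorial lower bound on $\|M\chi_{\cF}\|$}

\begin{lemma}\label{lem:lower}
We have $(M\chi_{\cF})(G)\ge x$ for every $G\in\cG$. Consequently, $\|M\chi_{\cF}\|^2\ge x^2|\cG|$.
\end{lemma}

\begin{proof}
At least a proportion $x$ of the $k$-spaces through any $d$-space belongs to $\cF$. Thus $D\chi_{\cF}\ge x$ everywhere, and so $AD\chi_{\cF}\ge x$ everywhere. If $G\in\cG$, then no member of $\cF$ is disjoint from $G$, so $(A\chi_{\cF})(G)=0$. Therefore $(M\chi_{\cF})(G)=(AD\chi_{\cF})(G)\ge x$.
\end{proof}

\subsection{A spectral upper bound on $\|M\chi_{\cF}\|$}

\begin{lemma}\label{lem:upper}
We have $Mv=pv$ for $v\in E$, and $\|Mv\|<p\|v\|$ for $v\notin E$.
\end{lemma}

\begin{proof}
Let $L$ be a $1$-space and let $G$ be a $k$-space containing it. If $H$ is disjoint from $G$, then no $d$-space in $H$ contains $L$, so $(Ds_L)(H)=p$ and $s_L(H)=0$. Averaging over $H$ gives $(Ms_L)(G)=p$. Thus $Ms_L-ps_L$ vanishes on the star of $L$, and by \eqref{eq:sym} it is constant off the star. Its entries sum to zero, since $\one^\top A=\one^\top D=\one^\top$ gives $\one^\top M=p\one^\top$. Hence $Ms_L=ps_L$, which proves the first assertion.

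If $0\ne u\in E^\perp$, then $Du-(1-p)u$ and $Mu$ also lie in $E^\perp$. By Lemma~\ref{lem:kneser}, \eqref{eq:D} and \eqref{eq:p},
\[
\|Mu\|\le q^{-m-1}\|Du-(1-p)u\|\le q^{-m-1}\|u\|<p\|u\|.
\]
Every $v\notin E$ has the form $e+u$ with $e\in E$ and $0\ne u\in E^\perp$, and then $\|Mv\|^2=p^2\|e\|^2+\|Mu\|^2<p^2\|v\|^2$.
\end{proof}

\subsection{Finishing the proof}

Lemmas~\ref{lem:lower} and~\ref{lem:upper} give
\begin{equation}\label{eq:final}
x^2|\cG|\le\|M\chi_{\cF}\|^2\le p^2|\cF|.
\end{equation}
Multiplying by $\gbinom{n-d}{k-d}^2$ proves Theorem~\ref{thm:main}.

Theorem~\ref{thm:JXX} is trivial if either family is empty. Otherwise, apply Theorem~\ref{thm:main} to $(\cF,\cG)$ and to $(\cG,\cF)$, multiply the two inequalities, and cancel $|\cF||\cG|$. Taking square roots gives
\[
\delta_d(\cF)\,\delta_d(\cG)\le\gbinom{n-d-1}{k-d-1}^2,
\]
which proves Theorem~\ref{thm:JXX}.\qed

\begin{remark}\label{rem:equality}
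Suppose that equality holds in Theorem~\ref{thm:JXX}. Then both inequalities in \eqref{eq:final} are tight. The first forces $M\chi_{\cF}=x\chi_{\cG}$, and the second forces $\chi_{\cF}\in E$ and $M\chi_{\cF}=p\chi_{\cF}$. Hence $\cF=\cG$. Write $\chi_{\cF}=\sum_Lw_Ls_L$ and $w=\sum_Lw_L$. By \eqref{eq:As} with $j=1$ we have $A\chi_{\cF}=c_1(w\one-\chi_{\cF})$, and evaluating at a member of $\cF$ gives $w=1$. Summing the entries of $\chi_{\cF}$ now gives $|\cF|=\gbinom{n-1}{k-1}$.

For $n\ge2k$, an intersecting family of this size is a star or, when $n=2k$, the family of all $k$-spaces in a hyperplane~\cite{Hsieh,FW,Newman,Tanaka}. The latter has minimum $d$-degree $0$, so $\cF=\cG$ is a star. This classification is used nowhere else in the paper.
\end{remark}

\end{document}
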